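\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ft}{\mathfrak{t}^{\ast}}
\newcommand{\git}{/\!\!/}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\title[Local cohomology with support in reductive quotients]{Mixed Hodge structure on local cohomology with support in reductive quotients}
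\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the composition factors, with their weights, of all local cohomology modules with support in the quotient of a smooth complex variety by a reductive group. They are given by the cohomology of an explicit complex of polynomial ideals attached to each slice representation. For self-dual slices, the weight of a composition factor depends only on its cohomological degree and on the rank of the stabilizer along its support. This explains a phenomenon found by Perlman for determinantal varieties. We deduce formulas for the first nonzero level of the Hodge filtration, the local cohomological dimension, and the Hodge rational homology level of every such quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a closed subvariety of a smooth complex variety $X$ of dimension $d_X$. Saito's theory \cite{Sai} lifts each local cohomology sheaf $\cH^j_Z(\cO_X)$ to a mixed Hodge module $\cH^j_Z(\cO_X^H)$. Its \defi{weight filtration} $W_\bullet$ sorts the simple $\mathcal{D}_X$-module composition factors into semisimple layers, and its \defi{Hodge filtration} $F_\bullet$ controls the Du Bois complexes of $Z$ \cite{MP}.

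Outside complete intersections and isolated singularities, this structure has been worked out one family at a time. Raicu and Weyman found the composition factors for generic, symmetric and skew-symmetric determinantal varieties \cite{RW14,RW16}. Perlman found the weights for generic matrices \cite{Per24}, and recently for all Schubert varieties in compact Hermitian symmetric spaces \cite{Per26}. Secant varieties are treated in \cite{CDOR}. For toric varieties, Kim and Venkatesh described the shape of the answer, computed the multiplicities in dimension at most five and for two classes of cones, and asked for a way to compute them in general \cite{KV}.

The answer for generic matrices is very rigid. If $Z$ consists of the matrices of rank $\leq q$, then a composition factor of $\cH^j_Z(\cO^H_X)$ whose support is the locus of rank $\leq p$ has weight $d_X+j+(q-p)$ \cite[Theorem 1.1]{Per24}. This exceeds the bound given by the general theory, and Perlman raised the problem of bounding the weights in terms of the type of singularities of $Z$.

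Determinantal and affine toric varieties are quotients of vector spaces by reductive groups. In this article we compute the composition factors and their weights for all such quotients. Let $G$ be a complex reductive group, possibly disconnected, acting on a smooth irreducible variety $Y$ with a good quotient $Z=Y\git G$, and fix a closed embedding $Z\subseteq X$. When $Y$ is a representation, this is local cohomology with support in the ideal of relations among generating invariants. When $Y$ is a semistable locus, it covers the GIT moduli spaces of hypersurfaces and of quiver representations.

The variety $Z$ is partitioned into smooth connected \defi{Luna strata} $S$. Each has a reductive stabilizer $G_S$ and a \defi{slice representation} $V_S$, and $V_S\git G_S$ is a transversal slice to $S$ in $Z$ (see Section \ref{SecLuna}). We write $d_S=\dim S$ and $c_S=d_X-d_S$.

The answer involves the following complex, defined for any representation $V$ of any reductive group $G$. Let $T\subseteq G$ be a maximal torus and $\sW=N_G(T)/T$. Let $\ft$ be the $\Q$-vector space spanned by the characters of $T$, and let $R=\Sym\ft$, with $\ft$ in degree one. A \defi{flat} is a subspace $E\subseteq\ft$ spanned by a (possibly empty) set of $T$-weights of $V$. Let $V_E$ be the sum of the weight spaces $V_\chi$ with $\chi\in E$. Let $\sW_E$ be the group generated by the reflections in the roots lying in $E$, and let $\Delta_E$ be the product of the positive roots in $E$. For $f\in R$ and a cocharacter $\lambda$ of $T$, put
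\[
\partial_E(f)=\frac{1}{\Delta_E}\sum_{w\in\sW_E}\operatorname{sgn}(w)\,w(f),
\qquad
e_{E,\lambda}=\prod_{\chi\in E,\ \langle\lambda,\chi\rangle\leq0}\chi^{\dim V_\chi},
\]
the product being over $T$-weights of $V$. Let $I_E\subseteq R$ be the ideal generated by all the $\partial_E(e_{E,\lambda}f)$. We will see that $I_E\subseteq I_{E'}$ when $E\supseteq E'$. Thus there is a complex of graded representations of $\sW$, indexed by chains of flats:
\begin{equation}\label{defC}
\begin{gathered}
C^k(G,V)=\bigoplus_{E_0\supsetneq\cdots\supsetneq E_k} I_{E_k}\cap\Sym E_0,\\
(dc)(E_0,\dots,E_{k+1})=\sum_{i}(-1)^i\,c(E_0,\dots,\widehat{E_i},\dots,E_{k+1}).
\end{gathered}
\end{equation}
We write $B^{k,a}(G,V)$ for the degree $a$ part of $H^k(C^\bullet(G,V))^{\sW}$. Along a stratum $S$, the spaces $B^{k,a}(G_S,V_S)$ form a local system $\BB^{k,a}_S$ with finite monodromy (see Section \ref{SecLuna}). We view it as a variation of Hodge structure of type $(0,0)$.

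\begin{theorem}\label{main}
Let $Z=Y\git G\subseteq X$ be as above. For all integers $j$ and $k$ there is an isomorphism of pure Hodge modules
\[
\gr^W_{d_X+j+k}\,\cH^j_Z(\cO_X^H)\;\cong\bigoplus_{\substack{S,\ a\geq0\\ c_S-2a-k=j}} IC^H_{\overline{S}}\big(\BB_S^{k,a}\big)(a-c_S).
\]
In particular, if $S$ is not the open stratum, then a composition factor of $\cH^j_Z(\cO^H_X)$ with support $\overline S$ has weight between $d_X+j+1$ and $d_X+j+\rk G_S$.
\end{theorem}

Local cohomology vanishes below the codimension, so only the range $2a+k\leq\dim Z-d_S$ contributes. Thus, as with Hochster's formula for monomial ideals, the multiplicities are reduced to finite linear algebra. Every affine toric variety without torus factors is the quotient of a representation of a diagonalizable group, so this includes the numbers asked for in \cite{KV}.

The upper bound in Theorem \ref{main} is often an equality.

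\begin{theorem}\label{law}
Suppose that a general point of $Y$ has finite stabilizer. If $V_S$ is self-dual, then every composition factor of $\cH^j_Z(\cO_X^H)$ with support $\overline S$ has weight
\[
d_X+j+\rk G_S.
\]
This applies to all strata when $Y$ is a self-dual representation.
\end{theorem}

Theorem \ref{law} follows from Theorem \ref{balanced}, which treats a wider class of slices and gives a closed formula for the multiplicities.

\begin{example}\label{ExDet}
Let $q<n\leq m$. The variety of $m\times n$ matrices of rank $\leq q$ is a quotient by $\GL_q$, and the stratum of rank $p$ has stabilizer $\GL_{q-p}$. We show in Section \ref{SecEx} that $B^{k,a}$ vanishes for this stratum unless $k=q-p$, and that
\[
\bigoplus_a B^{q-p,a}\cong\bigwedge\nolimits^{q-p}\langle x,x^2,\dots,x^{n-p-1}\rangle,\qquad \deg x=1.
\]
This recovers the multiplicities of Raicu--Weyman and the weights of Perlman. It identifies the term $q-p$ in the latter as the rank of a stabilizer.
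\end{example}

The next example is neither toric nor self-dual.

\begin{example}\label{ExQuartic}
Let $Z=\Sym^4\C^3\git\operatorname{SL}_3$ be the seven-dimensional spectrum of the ring of invariants of ternary quartics, embedded with codimension $c$. Then $\cH^j_Z(\cO_X)=0$ for $j\neq c$. The module $\cH^c_Z(\cO^H_X)$ has three composition factors, with supports of dimensions $7$, $2$, $0$ and weights $d_X+c$, $d_X+c+1$, $d_X+c+1$ (see Section \ref{SecQuartic}). The stabilizer of the origin has rank two, so self-duality cannot be omitted from Theorem \ref{law}.
\end{example}

The index $k$ records the weight, and the index $a$ turns out to be the level at which the Hodge filtration on a composition factor starts. In the following statement, $\operatorname{HRH}$ is the Hodge rational homology level of \cite{DOR}.

\begin{corollary}\label{hodgecor}
Let $\Sigma$ be the finite set of triples $(S,k,a)$ with $B^{k,a}(G_S,V_S)\neq0$.
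\begin{enumerate}
\item We have $F_p\cH^j_Z(\cO^H_X)\neq0$ if and only if some $(S,k,a)\in\Sigma$ satisfies $c_S-2a-k=j$ and $a\leq p$.
\item The local cohomological dimension of $Z$ in $X$ is $\max\{c_S-2a-k:(S,k,a)\in\Sigma\}$.
\item We have $\operatorname{HRH}(Z)=\inf\{a-1:(S,k,a)\in\Sigma,\ k>0\}$.
\end{enumerate}
\end{corollary}

We do not determine the extensions between the layers of the weight filtration, which are known for generic matrices \cite{Per24}.

\subsection*{Strategy and Organization}
By duality and Luna's slice theorem, the problem is to find the composition factors of the constant Hodge complex of $V\git G$ that are supported at the origin. Section \ref{Prelim} collects the tools, and Section \ref{SecWeight} solves this problem in three steps.

\noindent\textbf{Step 1.} In Section \ref{SecTorus} we pass from $V\git G$ to $V\git T$, using Oliver's solution of the Conner conjecture.

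\noindent\textbf{Step 2.} In Section \ref{SecRes} we resolve the constant complex of $V\git T$ by direct images from smooth stacks, one for each chain of flats. The indexing by chains of subtori is borrowed from equivariant homotopy theory \cite{Slo,Gre}.

\noindent\textbf{Step 3.} In Section \ref{SecLocal} we push this resolution to $V\git G$. Its terms are pure there by a theorem of Kinjo, and their summands at the origin form the complex (\ref{defC}).

In Section \ref{SecBal} we compute the cohomology of (\ref{defC}) for balanced representations and prove Theorem \ref{law}. Section \ref{SecHodge} treats the Hodge filtration.

\section{Preliminaries}\label{Prelim}

Cohomology has rational coefficients, and $\cH^i$ denotes the (perverse) cohomology of a complex of mixed Hodge modules. Hodge filtrations are indexed as for left $\mathcal D$-modules, with $M(r)=(M,F_{\bullet-r},W_{\bullet+2r})$.

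\subsection{Hodge modules and local cohomology}
Let $i:Z\to X$ be the inclusion and $\cO_X^H=\Q^H_X[d_X]$. By definition $\cH^j_Z(\cO^H_X)=\cH^j(i_*i^!\cO_X^H)$. Since $\mathbb D\cO^H_X=\cO^H_X(d_X)$, we have
\begin{equation}\label{dual}
\cH^j_Z(\cO_X^H)\cong i_*\mathbb D\big(\cH^{d_X-j}\Q^H_Z\big)(-d_X).
\end{equation}

Tubach \cite{Tub1,Tub2} lifted the derived categories of mixed Hodge modules to stable $\infty$-categories and extended them, with the six operations and weights, to algebraic stacks. We use this to form $f_*\Q^H_{\cY}$ for a quotient stack $f:\cY\to Z$, functorially in $\cY$, and to take finite limits of such objects. They are bounded below, and their cohomology objects are mixed Hodge modules. Such a complex $K$ is \defi{pure of weight zero} if each $\cH^iK$ is pure of weight $i$. In that case every truncation $\tau_{\leq b}K$ is the direct sum of its shifted cohomology objects \cite[Section 4.5]{Sai}.

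We need the following case of \cite[Theorem 1.1]{Kin}.

\begin{theorem}[Kinjo]\label{kinjo}
Let $U$ be a representation of a reductive group $L$, and let $h:[U/L]\to U\git L$ be the natural map. Then $h_*\Q^H$ is pure of weight zero. Its stalk at a point $z$ is the $L$-equivariant cohomology of the fiber of $U\to U\git L$ over $z$.
\end{theorem}

\subsection{Composition factors supported at a point}
Fix a point $\iota:\{o\}\to Z$. For a complex $K$ as above, let $\Phi^{i,w}(K)$ be the Hodge structure such that $\iota_*\Phi^{i,w}(K)$ is the summand of $\gr^W_w\cH^iK$ with strict support $\{o\}$. Both $\gr^W_w$ and the decomposition by strict support are exact. Hence $\Phi^{\bullet,w}$ is a cohomological functor for each $w$. For pure complexes it is computed by the analogue of the intersection forms of \cite{dCM}.

\begin{lemma}\label{image}
If $K$ is pure of weight zero, then $\Phi^{i,w}(K)=0$ for $i\neq w$, and $\Phi^{i,i}(K)$ is naturally isomorphic to the image of $H^i(\iota^!K)\to H^i(\iota^*K)$.
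\end{lemma}

\begin{proof}
The first assertion holds by definition. Since $\iota^!$ is left $t$-exact and $\iota^*$ is right $t$-exact, the map in question factors naturally as
\[
H^i(\iota^!K)=H^i(\iota^!\tau_{\leq i}K)\to H^0(\iota^!\cH^iK)\to H^0(\iota^*\cH^iK)\to H^i(\iota^*\tau_{\geq i}K)=H^i(\iota^*K).
\]
The truncations of $K$ split, so the first arrow is surjective and the third is injective. By the decomposition of $\cH^iK$ by strict support, the middle arrow is the identity of $\Phi^{i,i}(K)$.
\end{proof}

\subsection{Luna slices}\label{SecLuna}
Let $z\in Z=Y\git G$, let $y$ be a point of the closed orbit over $z$, and let $U=T_yY/T_y(Gy)$. Luna's slice theorem \cite{Lun73} says that $G_y$ is reductive, and that $Y\to Z$ near $z$ is isomorphic, \'etale locally on the target, to
\[
G\times_{G_y}U\longrightarrow U\git G_y
\]
near the origin. Write $U=U^{G_y}\oplus V_y$. The Luna strata are the connected components of the loci on which the conjugacy class of $G_y$ is constant. In the local model $U^{G_y}\times(V_y\git G_y)$, the stratum $S$ through $z$ is $U^{G_y}\times\{0\}$. Up to isomorphism the pair $(G_y,V_y)$ depends only on $S$, and we denote it by $(G_S,V_S)$.

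Let $\overline G_S$ be the image of $G_S$ in $\GL(V_S)$, and let $A_S=N_{\GL(V_S)}(\overline G_S)/\overline G_S$. The spaces $B^{k,a}(G_S,V_S)$ do not change when $G_S$ is replaced by $\overline G_S$. Every element of $A_S$ has a representative normalizing the chosen maximal torus of $\overline G_S$, and such a representative acts on (\ref{defC}). This defines an action of the finite group $\pi_0(A_S)$ on $B^{k,a}(G_S,V_S)$. The linear isomorphisms $V_S\to V_y$ carrying $\overline G_S$ onto the image of $G_y$, taken modulo $G_y$, form a principal $A_S$-bundle on $S$. We define $\BB_S^{k,a}$ to be the associated local system.

\subsection{Nullcones}
Let $V$ be a representation of $G$, with nullcone $\cN$, the fiber of $V\to V\git G$ over the origin. For a flat $E$, let $T^E\subseteq T$ be the largest subtorus on which the characters in $E$ are trivial. Put $T_E=T/T^E$, so that $H^*(BT_E)=\Sym E$, with $\Sym^aE$ in degree $2a$ and of type $(a,a)$. Let $L_E$ be the centralizer of $T^E$ in the identity component of $G$. It is connected and reductive, its roots are those lying in $E$, and it acts on $V_E=V^{T^E}$.

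For any reductive subgroup $G'\subseteq G$, the map $V^{G'}\git N_G(G')\to V\git G$ is finite \cite{Lun75}. Since $L_E$ has finite index in $N_G(T^E)$, the map
\begin{equation}\label{finite}
V_E\git L_E\longrightarrow V\git G
\end{equation}
is finite. It commutes with scaling, so $\cN\cap V_E$ is the nullcone of $L_E$ in $V_E$. The next lemma is the nullcone version of a formula of Ellingsrud and Str\o mme \cite{ES}.

\begin{lemma}\label{null}
The ideal $I_E$ is the kernel of $R=H^*_T(V_E)\to H^*_T(V_E\setminus\cN)$. For every flat $E_0\supseteq E$, the kernel of $\Sym E_0=H^*_{T_{E_0}}(V_E)\to H^*_{T_{E_0}}(V_E\setminus\cN)$ is $I_E\cap\Sym E_0$.
\end{lemma}

\begin{proof}
Write $L=L_E$. For a cocharacter $\lambda$, let $V_E^{\lambda>0}$ be the sum of the weight spaces on which $\lambda$ is positive, and let $B_\lambda\supseteq T$ be a Borel subgroup of $L$ preserving it. By the Hilbert--Mumford criterion, $\cN\cap V_E$ is the union of the images of finitely many of the proper maps
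\[
p_\lambda:L\times_{B_\lambda}V_E^{\lambda>0}\hookrightarrow L/B_\lambda\times V_E\longrightarrow V_E,
\]
and it contains the images of all of them. On $L$-equivariant cohomology, the Gysin map of the first arrow is multiplication by $e_{E,\lambda}$ on $R$, and that of the second is $\partial_E:R\to R^{\sW_E}$, up to sign.

A proper surjection of varieties is surjective on the lowest weight part $W_{-i}H_i^{BM}$ of Borel--Moore homology. This follows from \cite[Proposition 8.2.5]{Del} by compactifying. We apply it to finite-dimensional approximations of the Borel construction. Since $H^*_L(V_E)$ is pure, strictness shows that the image of $H^*_{L,\cN\cap V_E}(V_E)\to H^*_L(V_E)$ is the sum of the images of the Gysin maps. Thus
\[
\ker\big(H_L^*(V_E)\to H^*_L(V_E\setminus\cN)\big)=\sum_\lambda\partial_E(e_{E,\lambda}R).
\]
The first assertion follows, because $H_T^*(-)=R\otimes_{R^{\sW_E}}H_L^*(-)$ and $R$ is free over $R^{\sW_E}$.

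The same argument for $L/T^{E_0}$ shows that the second kernel is the ideal $J$ of $\Sym E_0$ generated by the $\partial_E(e_{E,\lambda}f)$ with $f\in\Sym E_0$. The group $\sW_E$ acts trivially on $\ft/E_0$, so $R$ is a polynomial ring over $\Sym E_0$ in $\sW_E$-invariant variables. Hence $I_E=JR$ and $J=I_E\cap\Sym E_0$.
\end{proof}

In particular $I_E\subseteq I_{E'}$ for $E\supseteq E'$, as claimed in the Introduction.

\subsection{Complexes of chains}\label{SecChains}
Formula (\ref{defC}) makes sense for any finite set $\cL$ of subspaces of a vector space, and any family of ideals $(I_E)_{E\in\cL}$ that reverses inclusions. We write $\widetilde C(\cL)$ for the complex in which all the ideals are the unit ideal.

\begin{lemma}\label{cone}
If $0\in\cL$, then the cohomology of $\widetilde C(\cL)$ is one-dimensional, spanned by the constant $0$-cochain $1$.
\end{lemma}

\begin{proof}
Filter the complex by $\dim E_0$. The associated graded complex is a direct sum over $E_0\in\cL$. For $E_0\neq0$, the summand is, up to shift, the tensor product of $\Sym E_0$ with the augmented cochain complex of the poset $\{E\in\cL:E\subsetneq E_0\}$. This is acyclic because the poset has a least element. For $E_0=0$ the summand is $\Q$.
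\end{proof}

\section{The weight filtration}\label{SecWeight}

Until Section \ref{SecGlobal}, we let $V$ be a representation of $G$, $Z=V\git G$, and $o\in Z$ the origin. We first prove the following local form of Theorem \ref{main}.

\begin{theorem}\label{local}
We have $\Phi^{i,w}(\Q_Z^H)=0$ for odd $w$, and
\[
\Phi^{2a+k,\,2a}(\Q^H_Z)\cong B^{k,a}(G,V)\otimes\Q(-a)
\]
for all $k$ and $a$. These isomorphisms commute with automorphisms of the triple $(G,T,V)$.
\end{theorem}

\subsection{Reduction to the maximal torus}\label{SecTorus}
Let $N=N_G(T)$ and $Z_T=V\git T$, and let $\pi:Z_T\to Z$ be the natural map. The finite group $\sW$ acts on $Z_T$ over $Z$.

\begin{prop}\label{abel}
The natural map $\Q^H_Z\to(\pi_*\Q^H_{Z_T})^{\sW}$ is an isomorphism.
\end{prop}

\begin{proof}
It suffices to check this on the stalks of the underlying constructible complexes. The target is the direct image of the constant sheaf under $V\git N\to Z$. Let $z\in Z$, and let $G_y$ and $U$ be as in Section \ref{SecLuna}. Taking invariants commutes with \'etale base change on $Z$, so we may replace this map by
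\[
(G\times_{G_y}U)\git N\longrightarrow U\git G_y,
\]
and $z$ by the origin. Scaling on $U$ contracts the target to the origin. Hence the stalk is the cohomology of the source, and the same scaling retracts the source onto
\[
(G/G_y)\git N\cong M\git G_y,\qquad M=N\backslash G.
\]
We must show that $M\git G_y$ is $\Q$-acyclic.

The group $N$ meets every component of $G$. So $H^*(M)$ is the space of Weyl group invariants in the cohomology of the flag variety of the identity component, which is $\Q$. Let $K$ be a maximal compact subgroup of $G_y$. Since $M$ is affine, $M\git G_y$ is homotopy equivalent to the orbit space $M/K$ \cite{Nee,Sch}. Now $M$ is a $K$-manifold with finitely many orbit types, as it embeds in a representation. Oliver's theorem says that the orbit space of such a manifold is $\Q$-acyclic if the manifold is \cite{Oli} (see also \cite{LMM}).
\end{proof}

\subsection{A resolution of the constant complex}\label{SecRes}
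For a nonempty chain of flats $\sigma=(E_0\supsetneq\cdots\supsetneq E_k)$, the torus $T^{E_0}$ acts trivially on $V_{E_k}$. We may therefore form the smooth stack
\[
\cY_\sigma=[V_{E_k}/T_{E_0}],\qquad h_\sigma:\cY_\sigma\longrightarrow V_{E_k}\git T\hookrightarrow Z_T .
\]
Suppose that $\tau\subseteq\sigma$ is a subchain with largest member $E'$ and smallest member $E$. The inclusion $V_{E_k}\subseteq V_E$ and the surjection $T_{E_0}\to T_{E'}$ define a map $\cY_\sigma\to\cY_\tau$ over $Z_T$, and these maps compose strictly. So the complexes $K_\sigma=h_{\sigma*}\Q^H_{\cY_\sigma}$ form a diagram indexed by the faces of the order complex of the poset of flats.

The limit of this diagram has a finite filtration, coming from the skeleta, with graded pieces $\bigoplus K_\sigma[-k]$, the sum being over chains of length $k$. Thus any cohomological functor $\Psi$ gives a spectral sequence whose first page and abutment are
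\begin{equation}\label{ss}
\bigoplus_{\sigma=(E_0\supsetneq\cdots\supsetneq E_k)}\Psi^i(K_\sigma)\;\Longrightarrow\;\Psi^{k+i}\big(\lim\nolimits_\sigma K_\sigma\big).
\end{equation}
The first differential is the alternating sum of the face maps.

\begin{prop}\label{resolution}
The natural map $\Q^H_{Z_T}\to\lim_\sigma K_\sigma$ is an isomorphism.
\end{prop}

\begin{proof}
We compute the stalk at $z\in Z_T$. Let $v$ be a point of the closed $T$-orbit over $z$, and let $E_v$ be the flat spanned by the $T$-weights occurring in $v$. The identity component of the stabilizer of $v$ in $T$ is $T^{E_v}$.

The point $z$ lies in $V_{E_k}\git T$ if and only if $E_v\subseteq E_k$, and otherwise the stalk of $K_\sigma$ is zero. Suppose that $E_v\subseteq E_k$. By the slice theorem, the fiber of $V_{E_k}\to V_{E_k}\git T$ over $z$ retracts equivariantly onto $Tv$. By Theorem \ref{kinjo}, the stalk cohomology of $K_\sigma$ is then
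\[
H^*_{T_{E_0}}(Tv)=H^*\big(B(T^{E_v}/T^{E_0})\big)=\Sym(E_0/E_v).
\]
The face maps are the natural inclusions. So the first page of (\ref{ss}) for the stalk functor is $\widetilde C(\cL_v)$, where $\cL_v$ consists of the $E/E_v$ with $E$ a flat containing $E_v$. By Lemma \ref{cone}, the stalk of the limit is $\Q$, spanned by the image of $1$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{SecLocal}

\begin{lemma}\label{terms}
For $\sigma=(E_0\supsetneq\cdots\supsetneq E_k)$, the complex $\pi_*K_\sigma$ is pure of weight zero. The only possibly nonzero $\Phi^{i,w}(\pi_*K_\sigma)$ are
\[
\Phi^{2a,2a}(\pi_*K_\sigma)=(I_{E_k}\cap\Sym^aE_0)\otimes\Q(-a),
\]
and the face maps induce the inclusions among these subspaces of $R$.
\end{lemma}

\begin{proof}
Write $E=E_k$ and $L=L_E/T^{E_0}$. This makes sense because $T^{E_0}\subseteq T^E$ is central in $L_E$. The map $\pi h_\sigma$ factors as
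\[
[V_E/T_{E_0}]\longrightarrow[V_E/L]\longrightarrow V_E\git L_E\longrightarrow Z.
\]
The first map is a fibration with fiber $L/T_{E_0}$, whose cohomology is generated by Chern classes of characters. By the Leray--Hirsch theorem it sends $\Q^H$ to a direct sum of objects $\Q^H(-b)[-2b]$. The second map sends these to pure complexes of weight zero, by Theorem \ref{kinjo}. The third is the finite map (\ref{finite}), which preserves purity.

By scaling, the stalk cohomology of $\pi_*K_\sigma$ at $o$ is $H^*(\cY_\sigma)=\Sym E_0$. By base change, its costalk cohomology is the $T_{E_0}$-equivariant cohomology of $V_E$ with support in $\cN\cap V_E$. Lemmas \ref{image} and \ref{null} now give the formula. The face maps are the inclusions on stalks, so the last claim follows from the naturality in Lemma \ref{image}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $w$, and apply (\ref{ss}) to $\Psi^i=\Phi^{i,w}\circ\pi_*$. By Proposition \ref{resolution} the abutment is $\Phi^{\bullet,w}(\pi_*\Q^H_{Z_T})$. By Lemma \ref{terms} the first page is zero for odd $w$. For $w=2a$ it has only the row $i=2a$, and this row is the degree $a$ part of $C^\bullet(G,V)$. Hence
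\begin{equation}\label{beforeW}
\Phi^{2a+k,\,2a}(\pi_*\Q^H_{Z_T})\cong H^k\big(C^\bullet(G,V)\big)_a\otimes\Q(-a).
\end{equation}
An automorphism of $(G,T,V)$ induces an automorphism of the whole diagram $\cY_\sigma\to Z_T\to Z$, permuting the chains. On the stalks $\Sym E_0$ it acts through its action on $\ft$. So (\ref{beforeW}) commutes with all such automorphisms. Those coming from $N$ induce the identity of $Z$, and they give the natural action of $\sW$ on both sides. We conclude by taking invariants and using Proposition \ref{abel}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{SecGlobal}
We return to $Z=Y\git G$. The modules $\gr^W_w\cH^i\Q_Z^H$, and their decompositions by strict support, are compatible with \'etale pullback. Near a point of $S$ we may therefore replace $\Q_Z^H$ by
\begin{equation}\label{product}
\Q^H_{\C^{d_S}}\boxtimes\Q^H_{V_S\git G_S}.
\end{equation}
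Let $Z'$ be a strict support that occurs, and let $S$ be the stratum containing its generic point. By (\ref{product}), $Z'$ contains an open subset of $S$, so $Z'=\overline S$. By (\ref{product}) again, the summand with strict support $\overline S$ restricts to a variation of Hodge structure on $S$, with fiber $\Phi^{i-d_S,\,w-d_S}(\Q^H_{V_S\git G_S})$. Theorem \ref{local} now gives
\begin{equation}\label{constant}
\gr^W_{i-k}\cH^i\Q^H_Z\cong\bigoplus_{\substack{S,\ a\geq0\\ d_S+2a+k=i}}IC^H_{\overline S}\big(\mathbb L_S^{k,a}\big)(-a),
\end{equation}
where $\mathbb L^{k,a}_S$ has type $(0,0)$ and fiber $B^{k,a}(G_S,V_S)$.

We next show that $\mathbb L^{k,a}_S\cong\BB^{k,a}_S$. After shrinking $Z$ we may assume that $S$ is closed. The union $Y_S$ of the closed orbits over $S$ is then a smooth closed subvariety of $Y$, equal to $G\times_{G_y}U^{G_y}$ in the local model. Let $D\to\C$ be the deformation of $Y$ to the normal bundle $\nu$ of $Y_S$. It is affine over $Y\times\C$, so it has a good quotient $D\git G\to\C$, with fiber $Z$ over $1$ and fiber $\nu\git G$ over $0$. Deformation to the normal bundle commutes with \'etale base change, and it is a product in the local model. So along $S\times\C$, the family $D\git G$ is \'etale locally $\C^{d_S}\times(V_S\git G_S)\times\C$. Its local system $\mathbb L^{k,a}$ on $S\times\C$ therefore restricts to those of the two fibers, and we may replace $Z$ by $\nu\git G$.

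Now $\nu\git G\to S$ is the bundle with fiber $V_S\git G_S$ associated to the principal $A_S$-bundle of Section \ref{SecLuna}. So $\mathbb L_S^{k,a}$ is associated to the action of $\pi_0(A_S)$ on $\Phi^{2a+k,2a}(\Q^H_{V_S\git G_S})$. By the last assertion of Theorem \ref{local}, it is $\BB_S^{k,a}$.

A rational local system with finite monodromy is self-dual. Hence the dual of $IC^H_{\overline S}(\BB_S^{k,a})(-a)$ is $IC^H_{\overline S}(\BB_S^{k,a})(a+d_S)$, and (\ref{dual}) turns (\ref{constant}) into the formula of Theorem \ref{main}.

It remains to bound $k$. A chain of flats of $V_S$ has length at most $\rk G_S$. A $0$-cocycle of (\ref{defC}) is a single polynomial that lies in $\Sym 0=\Q$ and in every $I_E$. By Lemma \ref{null} for the largest flat, it can be nonzero only if $V_S$ equals its nullcone, that is, if $S$ is open. So $1\leq k\leq\rk G_S$ for all other strata. \qed

\section{Balanced representations}\label{SecBal}

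Let $V$ be a representation of $G$. If $V^T\neq0$, then every $e_{E,\lambda}$ is zero, so $C^\bullet(G,V)=0$. Thus a stratum whose slice has a zero $T$-weight contributes nothing to Theorem \ref{main}. In this section we assume that $V^T=0$, and we count $T$-weights with multiplicity.

For a line $\ell\subseteq\ft$, count the $T$-weights on each of its two rays, and let $m_\ell$ be the smaller number. We call $V$ \defi{balanced} if there is a cocharacter $\lambda_0$, nonzero on every $T$-weight, that is negative on exactly $m_\ell$ of the $T$-weights on $\ell$, for every $\ell$. Self-dual representations are balanced. So is the sum of a self-dual representation and one whose $T$-weights lie in an open half-space. Put
\[
m'_\ell=\begin{cases}2\lfloor m_\ell/2\rfloor&\text{if $\ell$ contains a root},\\ m_\ell&\text{otherwise}.\end{cases}
\]
Let $\cA$ be a multiset consisting of $m'_\ell$ nonzero vectors on each line $\ell$, and let $\rho$ be the dimension of its span. For a flat $E$, let $e_E\in\Sym E$ be the product of the members of $\cA$ that lie in $E$. If $w\in\sW$ preserves $E$, then $w(e_E)=\epsilon_E(w)e_E$ for a sign $\epsilon_E(w)$.

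\begin{theorem}\label{balanced}
If $V$ is balanced and $V^T=0$, then $B^{k,a}(G,V)=0$ for $k\neq\rho$, and
\[
\sum_a\dim B^{\rho,a}(G,V)\,t^a=\frac{(-1)^\rho}{|\sW|}\sum_{w\in\sW}\ \sum_{E\subseteq E'}\mu_w(E,E')\,\frac{\epsilon_E(w)\,t^{\deg e_E}}{\det(1-tw|_{E'})}.
\]
Here $E$ and $E'$ run over the poset of $w$-stable flats, and $\mu_w$ is its M\"obius function.
\end{theorem}

\subsection{The ideals $I_E$}

\begin{lemma}\label{principal}
If $V$ is balanced and $V^T=0$, then $I_E=e_ER$ for every flat $E$.
\end{lemma}

\begin{proof}
Let $\delta$ be the product of the positive roots in $E$ whose line $\ell$ has odd $m_\ell$. Every cocharacter is nonpositive on at least one ray of each line. So every $e_{E,\lambda}$ is divisible by $\delta e_E$, and $e_{E,\lambda_0}$ is a nonzero scalar multiple of $\delta e_E$. Thus $I_E$ is generated by $\partial_E(\delta e_ER)$.

We claim that $e_E$ is $\sW_E$-invariant. For a root $\alpha\in E$, write $e_E=\alpha^mg$ with $g$ not divisible by $\alpha$. The exponent $m$ is even, and $s_\alpha(g)=\pm g$. The sign is $+$, since a polynomial with $s_\alpha(g)=-g$ is divisible by $\alpha$. This proves the claim. It follows that $\partial_E(\delta e_Ef)=e_E\,\partial_E(\delta f)$, and for $f=\Delta_E/\delta$ this equals $|\sW_E|\,e_E$.
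\end{proof}

\subsection{Deletion and contraction}
In this subsection $\cA$ is any finite multiset of nonzero vectors in a $\Q$-vector space, of rank $\rho$. Let $\cL$ be any finite set of subspaces containing the spans of all sub-multisets of $\cA$, including $0$. Define $e_E$ as above for $E\in\cL$, and let $C(\cL,\cA)$ be the complex of Section \ref{SecChains} with terms $\bigoplus e_{E_k}\Sym E_0$. We write $\mathsf T_\cA$ for the Tutte polynomial of $\cA$. The evaluation below, and its proof by deletion and contraction, parallel the computation of the homology of torus quotients of spheres by Hughes and Swartz \cite{HS}.

\begin{prop}\label{tutte}
The cohomology of $C(\cL,\cA)$ is concentrated in degree $\rho$, where it has Hilbert series $\mathsf T_\cA(0,t)$.
\end{prop}

\begin{proof}
We use induction on $|\cA|$. The case $\cA=\varnothing$ is Lemma \ref{cone}. Let $u\in\cA$, let $\cA'$ be obtained by deleting $u$, and let $m$ be the number of members of $\cA'$ proportional to $u$. Let $\cA''$ consist of the images modulo $u$ of the other members of $\cA'$, and let $\cL''=\{E/\Q u:u\in E\in\cL\}$. There is an exact sequence of graded complexes
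\begin{equation}\label{delcon}
0\longrightarrow C(\cL,\cA)\longrightarrow C(\cL,\cA')\longrightarrow C(\cL'',\cA'')\longrightarrow0.
\end{equation}
The first map is the inclusion. The second restricts a cochain to the chains with $u\in E_k$, divides its values by $u^m$, and reduces them modulo $u$. It is a map of complexes because these chains are closed under passing to subchains, and it lowers the polynomial degree by $m$. Exactness is immediate on each summand.

Suppose that $\cA$ is linearly dependent, and choose $u$ in the span of $\cA'$. Then $\cA'$ has rank $\rho$ and $\cA''$ has rank $\rho-1$. By (\ref{delcon}) and induction, the cohomology of $C(\cL,\cA)$ lies in degree $\rho$ and has Hilbert series
\[
\mathsf T_{\cA'}(0,t)+t^m\,\mathsf T_{\cA''}(0,t)=\mathsf T_\cA(0,t).
\]
Suppose instead that $\cA$ is independent and nonempty, so that $\mathsf T_\cA(0,t)=0$. If $|\cA|=1$, the second map in (\ref{delcon}) is a quasi-isomorphism by Lemma \ref{cone}. If $|\cA|>1$, then $\cA'$ and $\cA''$ are independent and nonempty, so their complexes are acyclic by induction. In both cases $C(\cL,\cA)$ is acyclic.
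\end{proof}

\subsection{Proof of Theorems \ref{balanced} and \ref{law}}

\begin{proof}[Proof of Theorem \ref{balanced}]
By Lemma \ref{principal} we have $C^\bullet(G,V)=C(\cL,\cA)$, where $\cL$ is the set of flats. So the vanishing follows from Proposition \ref{tutte}. Consequently the graded trace of $w\in\sW$ on $H^\rho$ is $(-1)^\rho$ times the alternating sum of its graded traces on the terms. Only chains of $w$-stable flats contribute. A chain with $E_0=E'$ and $E_k=E$ contributes $(-1)^k\epsilon_E(w)t^{\deg e_E}/\det(1-tw|_{E'})$. By Hall's theorem, the sum of $(-1)^k$ over these chains is $\mu_w(E,E')$. Averaging over $\sW$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Suppose first that $Y$ is a self-dual representation. The Lie algebras of $G$ and $G_y$ are self-dual representations of $G_y$, hence so are $T_yY/T_y(Gy)$ and $V_y$. This proves the last assertion.

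For the first, write $(G,V)$ for $(G_S,V_S)$. We may assume that $V^T=0$. By the slice theorem, a general point of $V$ has finite stabilizer. By Theorems \ref{main} and \ref{balanced}, it suffices to show that the span $E$ of $\cA$ is all of $\ft$.

Fix a $\sW$-invariant inner product on $\ft$, and let $\Theta$ be the set of roots outside $E$. Since $E$ is $\sW$-stable, $\Theta$ is orthogonal to $E$. Write $V=V_E\oplus V'$, where $V'$ is the sum of the remaining weight spaces. A line $\ell$ through a $T$-weight of $V'$ has $m'_\ell=0$, and by self-duality it has $m_\ell\geq1$ weights on each ray. So it contains a root in $\Theta$, and $m_\ell=1$. Hence $\dim V'\leq|\Theta|$, and the $T$-weights of $V'$ lie in $E^\perp$.

Thus every $T$-weight of $V$ is a nonzero vector in $E$ or in $E^\perp$. It follows that the root subgroups belonging to $\Theta$ act trivially on $V_E$ and preserve $V'$. The same holds for $T^E$. The group that they generate has dimension at least $|\Theta|+\dim T^E$, while its orbits have dimension at most $\dim V'\leq|\Theta|$. Since some stabilizer is finite, $T^E$ is trivial, that is, $E=\ft$.
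\end{proof}

\subsection{Examples}\label{SecEx}
Suppose that $\ft$ has a basis $x_1,\dots,x_s$, that the flats are the coordinate subspaces, and that $\cA$ has $r\geq1$ vectors on each axis. Then $C(\cL,\cA)$ is graded by monomials $x^b$. The order complex of $\cL$ triangulates the cube $[0,1]^s$. On the open simplex of a chain, the $i$-th coordinate is positive exactly when $x_i\in E_0$, and it equals $1$ exactly when $x_i\in E_k$. So the $x^b$-part of the complex computes the compactly supported cohomology of a product of intervals. The $i$-th interval is $[0,1)$ if $b_i=0$, $(0,1)$ if $0<b_i<r$, and $(0,1]$ if $b_i\geq r$. Half-open intervals have no such cohomology, so
\begin{equation}\label{cube}
H^s\big(C(\cL,\cA)\big)\cong\operatorname{sgn}\otimes\langle x,x^2,\dots,x^{r-1}\rangle^{\otimes s},
\end{equation}
where $\operatorname{sgn}$ is the sign of the permutation of the axes.

\begin{example}
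In Example \ref{ExDet}, put $s=q-p$. The slice is the sum of $n-p$ copies of the standard representation of $\GL_s$ and $m-p$ copies of its dual. It is balanced, and (\ref{cube}) applies with $r=n-p$. Taking invariants under the symmetric group gives the exterior power in Example \ref{ExDet}. Substituting $j=(m-p)(n-p)-2a-s$, the generating function in $j$ of the multiplicities is
\[
t^{(n-q)^2+(n-p)(m-n)}\binom{n-p-1}{q-p}_{t^2},
\]
in agreement with \cite{RW16}.

For symmetric $n\times n$ matrices of rank $\leq q$, the slice along rank $p$ consists of $n-p$ copies of the standard representation of $\operatorname{O}_{q-p}$. If $q-p$ is odd, it has a zero $T$-weight and contributes nothing. If $q-p=2s$, then $\sW$ is the group of signed permutations, and we get $\bigwedge^s\langle x^{2i}:0<2i<n-p\rangle$ with $k=s$.

For skew-symmetric $n\times n$ matrices of rank $\leq2q$, the slice along rank $2p$ consists of $n-2p$ copies of the standard representation of $\operatorname{Sp}_{2s}$, where $s=q-p$. The axes now contain roots, so $r=2\lfloor n/2\rfloor-2p$. We get $\bigwedge^s\langle x^{2i}:0<2i<r\rangle$ with $k=s$. For these two families the multiplicities were first found in \cite{RW16}, and the weights in \cite{Per26}.
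\end{example}

\begin{example}
Let $U$ be a representation of a torus $T$ whose weights $\cA$ are nonzero and span $\ft$, and let $V=U\oplus U^*$. Then $Z=V\git T$ is a Lawrence toric variety. The strata whose slice has no zero weight are the dense strata of the subvarieties $V_E\git T$, for $E$ a flat. A composition factor of $\cH_Z^j(\cO_X^H)$ with support $V_E\git T$ has weight $d_X+j+\operatorname{codim}E$. The generating function in $a$ of the multiplicities is $\mathsf T_{\cA/E}(0,t)$, where $\cA/E$ consists of the nonzero images of the members of $\cA$ in $\ft/E$.
\end{example}

\section{The Hodge filtration}\label{SecHodge}

\subsection{Proof of Corollary \ref{hodgecor}}
Let $\BB$ be a variation of type $(0,0)$ on $S$. The Hodge filtration on the left $\mathcal D_X$-module underlying $IC^H_{\overline S}(\BB)$ starts in level $c_S$. Indeed, this holds along $S$ by the formula for direct images under closed embeddings, and the first nonzero level of a module with strict support can be computed at the generic point of its support. So the Hodge filtration on the summand $IC^H_{\overline S}(\BB_S^{k,a})(a-c_S)$ in Theorem \ref{main} starts in level $a$. Since $F_p$ is exact on mixed Hodge modules, (1) follows. Part (2) is immediate from Theorem \ref{main}.

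Let $c$ be the codimension of $Z$ in $X$. By the first characterization in \cite[Introduction]{DOR}, converted to our indexing, $\operatorname{HRH}(Z)\geq p$ if and only if $F_p$ vanishes on $\cH^c_Z(\cO_X^H)/W_{d_X+c}$ and on $\cH^j_Z(\cO_X^H)$ for all $j>c$. By Section \ref{SecGlobal}, the only summand with $k=0$ is the one for the open stratum, which is $W_{d_X+c}\cH^c_Z(\cO^H_X)$. So the composition factors of these modules are exactly those with $k>0$, and (3) follows. \qed

\subsection{Ternary quartics}\label{SecQuartic}
We finish by verifying Example \ref{ExQuartic}. Here $R=\Q[x_1,x_2,x_3]/(x_1+x_2+x_3)$ and $\sW=S_3$. The only lines with $T$-weights on both rays are the three lines $\Q x_i$. Each carries the weights $4x_i$, $x_i$, $-2x_i$ and no root. So $I_{\Q x_i}=(x_i)$, and $I_E=R$ for all other proper flats. The nullcone has codimension four, so by Lemma \ref{null} the ideal $I_{\ft}$ is zero in degrees $a\leq3$. Since $\dim Z=7$, only these degrees matter.

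Consider the quotient of $\widetilde C(\cL)$ by $C^\bullet(G,V)$. In degree $a=0$ it is the cochain complex of a poset with a largest element, so $C^\bullet(G,V)_0$ is acyclic. For $1\leq a\leq3$ it is the two-term complex $R_a\to\bigoplus_i(R/x_i)_a$, with invariant part
\[
R_a^{S_3}\longrightarrow(R/x_1)_a^{S_2}.
\]
This map is an isomorphism for $a=1,2$. For $a=3$ its target is zero and its source is spanned by $x_1x_2x_3$. By Lemma \ref{cone}, the origin contributes only $B^{1,3}=\Q$.

The other closed orbits with infinite stabilizer have stabilizer of rank one. Their images lie on the surface in $Z$ that is the image of the span of $y^4$, $xy^2z$, $x^2z^2$, where $x,y,z$ are the variables of the quartic. Among these strata, only the dense stratum $S$ of the surface has a slice with no zero weight. The identity component of $G_S$ is $\C^*$, it has weights $\pm2,\pm3,\pm4$ on $V_S$, and it is inverted by the element $(x,y,z)\mapsto(z,-y,x)$ of $G_S$. By (\ref{cube}) with $s=1$ and $r=3$, this stratum contributes only $B^{1,2}=\Q$. A stratum with finite stabilizer contributes only if it is open.

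Both the origin and $S$ have $k=1$ and $d_S+2a+k=7$, so both contribute to $\cH^c_Z(\cO_X^H)$ in weight $d_X+c+1$. The Hodge filtrations on the three composition factors, with supports of dimensions $7$, $2$, $0$, start in levels $0$, $2$, $3$.

\end{document}
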